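\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[Interpolation and sampling with degenerate weights]
{Interpolation and sampling with degenerate weights on open Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize interpolation and sampling for holomorphic functions whose
growth is limited by a subharmonic weight with Laplacian bounded only from
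above. The result contains both Carleson's theorem and the density theorems of
Seip and Ortega-Cerd\`a. It holds on finite Riemann surfaces and on many
surfaces of infinite type, and we determine exactly on which ones.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Let $S$ be an open Riemann surface covered by the unit disk $\D$. We give it the
Poincar\'e metric of curvature $-1$, with distance $d$, disks $D(z,r)$, area $dA$
and Laplacian $\Delta$. A \emph{weight} will be a continuous function $\phi$ on
$S$ such that
\[
0\le \Delta\phi\le C
\]
in the sense of distributions. The holomorphic functions with
$\|f\|=\sup_S|f|e^{-\phi}<\infty$ form a Banach space $A_\phi(S)$, and we ask two
questions about it.
\begin{enumerate}
\item[(A)] Which sequences $\Lambda\subset S$ are \emph{interpolating}? This
means that any values with $\sup_\Lambda|v_\lambda|e^{-\phi(\lambda)}<\infty$ are
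taken on $\Lambda$ by some $f\in A_\phi(S)$.
\item[(B)] Which sets $E\subset S$ are \emph{sampling}? This means that
$\|f\|\le M\sup_E|f|e^{-\phi}$ for some $M$ and all $f\in A_\phi(S)$.
\end{enumerate}

The known answers are of two kinds. For $\phi=0$, problem (A) was solved by
Carleson \cite{Ca58} in the disk and by Stout \cite{St} on finite surfaces, that
is, on interiors of compact bordered surfaces. Problem (B) in the disk was solved
by Brown, Shields and Zeller \cite{BSZ}. Bounded functions on surfaces of
infinite type are studied in \cite{Wi,Ca83,JM,Br}. When $\Delta\phi$ is bounded
\emph{above and below} by positive constants, the answers are strict density
inequalities. They are due to Seip \cite{Se93}, Berndtsson and Ortega-Cerd\`a
\cite{BO} and Ortega-Cerd\`a and Seip \cite{OS98} in the disk, and to
Ortega-Cerd\`a \cite[Theorem~1]{OC} on finite surfaces. This last theorem is our
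starting point. Bergman spaces on finite surfaces, possibly with punctures, are
treated by Schuster and Varolin \cite{SV} and by Varolin \cite{Va}. The closest
work that we know between the two regimes is Seip's paper \cite{Se13} on small
Bergman spaces of the disk, where the weights are radial.

We remove the lower bound on $\Delta\phi$, with no symmetry or doubling
hypothesis in its place, and we find all the surfaces on which the resulting
theorem is true. Some definitions are needed first.

A sequence $\Lambda$ is \emph{$r$-separated} if the disks $D(\lambda,r)$,
$\lambda\in\Lambda$, are embedded and pairwise disjoint, and \emph{separated} if
this happens for some $r>0$. We then let $e_x$ be the multiple of
$\one_{D(x,r)}$ with integral $2\pi$, and we put
$n_\Lambda=\sum_\Lambda e_\lambda$. For an open set $\Omega\Subset S$ let
$G_\Omega$ be its Green operator, normalized by $\Delta G_\Omega f=-f$. For
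bounded real functions we write
\[
f\prec g\quad\text{if}\quad
\sup_{\Omega\Subset S}\ \sup_{z\in\Omega}\ G_\Omega(f-g)(z)<\infty .
\]
The upper and lower densities of a separated sequence are
\begin{equation}\label{densities}
D^+_\phi(\Lambda)=\inf\{a>0:\ n_\Lambda\prec a\Delta\phi\},\qquad
D^-_\phi(\Lambda)=\sup\{a\ge0:\ a\Delta\phi\prec n_\Lambda\}.
\end{equation}
They do not depend on $r$, since a change of $r$ alters $n_\Lambda$ by the
Laplacian of a bounded function. As in \cite{OC}, the sequence and the weight are
compared through Green functions, but now all subdomains are used instead of
large disks only. (For the role of perforated domains in the classical case see
\cite{OS04}.) Finally, $\Lambda$ is \emph{unavoidable} if, for every $\eta>0$,
the only bounded subharmonic function $s\ge0$ on $S$ that vanishes on all the
disks $D(\lambda,\eta)$ is $s=0$.

\begin{definition}
We call $S$ a \emph{Hardy surface} if its injectivity radius is bounded below by
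a positive constant and there is $C$ such that
\begin{equation}\label{hardy}
\int_S h^2\le 4\int_S|\nabla h|^2+C\int_S|\Delta(h^2)|
\qquad\text{for all real } h\in C_c^\infty(S).
\end{equation}
\end{definition}

In the disk \eqref{hardy} holds with $C=0$. Finite surfaces and homogeneous
Denjoy domains are Hardy surfaces, and so are all their unbranched coverings
(Proposition~\ref{examples}).

\begin{theorem}\label{main}
Let $S$ be a Hardy surface and let $\phi$ be any weight.
\begin{enumerate}
\item[(A)] The interpolating sequences for $A_\phi(S)$ are exactly the separated
sequences with $D^+_\phi(\Lambda)<1$.
\item[(B)] The sampling sets for $A_\phi(S)$ are exactly the sets that contain a
separated unavoidable sequence with $D^-_\phi(\Lambda)>1$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{obstacle} below, $D^+_\phi(\Lambda)<1$ says that $\phi$ differs by
a bounded function from some $\psi$ with $\Delta\psi\ge(1+\eps)n_\Lambda$. When
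$\phi=0$ it says that the Green potential of $n_\Lambda$ is bounded, which is
Carleson's condition. In that case $D^-_\phi=\infty$, and only unavoidability
remains in (B). When $\Delta\phi$ is bounded below by a positive constant,
$D^-_\phi(\Lambda)>1$ forces $\sup_z d(z,\Lambda)<\infty$ (see
Section~\ref{converse}), so unavoidability is automatic by the two-constants
theorem. On a finite surface Theorem~\ref{main} then describes the same sequences
as \cite{OC} for all positive multiples of $\phi$, so that \eqref{densities}
agrees with the densities used there, up to normalization.

The hypothesis on the surface cannot be weakened.

\begin{theorem}\label{sharp}
Let $S$ be an open Riemann surface covered by the disk. Statements {\rm(A)} and
{\rm(B)} of Theorem~\ref{main} hold on $S$ for every weight if and only if $S$ is
a Hardy surface. More precisely, if the injectivity radius is not bounded below,
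then {\rm(B)} fails for a weight with $\Delta\phi=1$. If it is bounded below and
\eqref{hardy} fails, then there are a weight $\phi$ and a separated sequence with
$D^+_\phi(\Lambda)<1$ that is not interpolating.
\end{theorem}

We do not decide whether (B) alone implies \eqref{hardy}, and we keep the upper
bound on $\Delta\phi$. Some restriction of that kind is needed. Indeed, if $P$ is
holomorphic and $\phi=\log|P|$, then $A_\phi=P\cdot A_0$, however large the Riesz
measure of $\phi$ may be.

The reduction to the disk in \cite{OC} is not available here. In
Section~\ref{basic} we derive from \eqref{hardy} a uniform estimate for the
$\dbar$-equation, Theorem~\ref{dbar}, in which the Laplacian of the weight may
vanish or change sign. Section~\ref{results} contains the proof of
Theorem~\ref{main}, where the strict inequalities are obtained without weak
limits of the sequence. Theorem~\ref{sharp} is proved in Section~\ref{converse}.

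Integrals of functions are taken with respect to $dA$, and $|F|$ is the area of a
set $F$. We put $f_\pm=\max(\pm f,0)$. The symbols $\lesssim$ and $\simeq$ denote
one-sided and two-sided inequalities up to constant factors. If the metric is
$\rho|dz|$ in a chart, then $\Delta=4\rho^{-2}\partial_z\partial_{\bar z}$ and
$\Delta\log\rho=1$, and we measure forms by
$\langle a\,dz\rangle=\langle a\,d\bar z\rangle=|a|/\rho$.

\section{Basic properties of Hardy surfaces}\label{basic}

Throughout this section the injectivity radius of $S$ is bounded below. We fix
$r_0\le1/10$ such that the disks of radius $10r_0$ are embedded, and we always
take $r\le r_0$. We use freely that every divisor on an open surface is the
divisor of a meromorphic function and of a meromorphic $1$-form.

\subsection{Potentials}
A function with bounded Laplacian belongs to $W^{2,p}_{\rm loc}$ for all
$p<\infty$, and hence to $C^1$. The following facts are standard.

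\begin{lemma}\label{local}
Let $|\Delta\psi|\le B$ on $S$. For each $x$ there is a holomorphic function
$H_x$ on $D(x,5r_0)$, with $H_x(x)=0$, such that $\psi-\psi(x)-\Re H_x$ has $C^1$
norm at most $C$. Moreover:
\begin{enumerate}
\item[(i)] if $f:S\to\C^m$ is holomorphic and $|f|\le e^\psi$, then
$|f|e^{-\psi}$ is $C$-Lipschitz;
\item[(ii)] if $\psi\ge0$, then $\psi(z)\le C(1+\psi(x))$ when $d(z,x)\le4r_0$;
\item[(iii)] $|\psi|\le C(1+\|\psi\|_{L^2})$ and
$|\nabla\psi|\le C(1+\sup|\psi|)$.
\end{enumerate}
The constant $C$ depends only on $B$ and $r_0$.
\end{lemma}
\begin{proof}
On $D(x,6r_0)$ the function $\psi$ is harmonic up to the Green potential of
$\Delta\psi$, which is bounded in $C^1$. Apply Cauchy's estimates to $fe^{-H_x}$,
and Harnack's inequality and the interior estimates to the harmonic part.
\end{proof}

Let $k_x$ be the radial function supported in $\overline{D(x,r)}$ with
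$\Delta k_x=e_x-2\pi\delta_x$. Then $k_x\ge0$, and $e^{k_x}\simeq r/d(\cdot,x)$
on $D(x,r)$. We put $k_\Lambda=\sum_\Lambda k_\lambda$.

We recall the solution of the obstacle problem \cite[Chapter~IV]{KS}. Given a
smooth domain $\Omega\Subset S$, a bounded function $f$ and a constant $b\ge0$,
there is $w\in W^{2,p}(\Omega)$, for all $p<\infty$, with $w=b$ on
$\partial\Omega$ and
\begin{equation}\label{obst}
w\ge0,\qquad -f_+\le\Delta w\le -f,\qquad \Delta w=-f\ \text{ on }\{w>0\}.
\end{equation}
In particular $|\Delta w|\le|f|$. Therefore uniformly bounded solutions on the
domains of an exhaustion have a subsequence that converges locally uniformly to a
solution of \eqref{obst} on $S$.

\begin{lemma}\label{obstacle}
Let $f$ be bounded. Then $f\prec0$ if and only if $\Delta u\ge f$ for some
bounded function $u$. In that case \eqref{obst} has a solution $w$ on $S$ with
$\sup w=\sup_{\Omega,z}G_\Omega f(z)$, and one can take $u=-w$, which has bounded
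Laplacian.
\end{lemma}
\begin{proof}
If $\Delta u\ge f$, the Riesz decomposition gives
$G_\Omega f\le\sup u-\inf u$. Conversely, let
$N=\sup_{\Omega,z}G_\Omega f(z)<\infty$, and let $w_j$ solve \eqref{obst} with
$b=0$ on the domains $S_j$ of an exhaustion. On $\{w_j>0\}$ we have
$w_j=G_{\{w_j>0\}}f\le N$. By the minimum principle, $w_j\ge G_\Omega f$ on every
$\Omega\Subset S_j$. Let $j\to\infty$.
\end{proof}

We denote by $\lambda_0(\Omega)$ the infimum of $\int|\nabla h|^2/\int h^2$ over
$h\in C_c^\infty(\Omega)$. When $\lambda_0(S)>0$ the surface has a Green operator
$G$, with kernel $G(z,x)$, and it is bounded on $L^2$.

\begin{lemma}\label{green}
If $\lambda_0(S)>0$, then $0\le Ge_x\le C$ and $\int G(x,\cdot)^2\le C$,
uniformly in $x$.
\end{lemma}
\begin{proof}
The functions $Ge_x$ are bounded in $L^2$ and have uniformly bounded Laplacians.
Use Lemma~\ref{local}(iii) and the identity $2\pi G(x,\cdot)=Ge_x+k_x$.
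\end{proof}

\subsection{The Hardy inequality}
The Berezin transform of a function $V$ on $S$ is the Euclidean average $TV(z)$
of $V\circ\pi_z$ over $\D$, where $\pi_z:\D\to S$ is a universal covering with
$\pi_z(0)=z$. On the disk, $T$ is the convolution with
$\frac1{4\pi}\cosh^{-4}(d/2)$. This kernel has integral one, and each of its
derivatives is bounded by a multiple of the kernel. Green's formula shows that
$TV-V$ is the convolution of $\Delta V$ with the integrable radial function
$\frac1{2\pi}\bigl(\log\frac1{|w|}-\frac{1-|w|^2}2\bigr)$. Thus, for
$V\in C_c^\infty(S)$,
\begin{equation}\label{berezin}
\int TV=\int V,\quad \Delta TV=T\Delta V,\quad |\nabla^jTV|\le C_jT|V|,\quad
\int|TV-V|\le C\int|\Delta V|.
\end{equation}
Let $\mathcal V$ be the set of nonnegative $V\in C_c^\infty(S)$, $V\not\equiv0$.
If $V\in\mathcal V$, then $U=TV$ is positive and integrable, and $\nabla\log U$
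and $\Delta\log U$ are bounded by an absolute constant. Integrations by parts
against $U$ are justified by cutoffs $\theta_j\to1$ with uniformly bounded
gradients and Laplacians.

For a vector field $X$ we put $q(X)=2\Div X-|X|^2$. Completing the square gives
\begin{equation}\label{square}
\int h^2q(X)\le4\int|\nabla h|^2,\qquad h\in C_c^\infty(S).
\end{equation}

\begin{proposition}\label{riccati}
The following conditions are equivalent, and they imply $\lambda_0(S)>0$.
\begin{enumerate}
\item[(a)] $S$ satisfies \eqref{hardy}.
\item[(b)] $\int U(1+\Delta\log U)\lesssim\int|\Delta V|$ for all
$V\in\mathcal V$, where $U=TV$.
\item[(c)] There are a function $u$ and a vector field $X$ such that $u$,
$\Delta u$, $X$ and $\Div X$ are bounded and $\Delta u+q(X)\ge1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\int U\Delta\log U=-\int|\nabla U|^2/U$, we obtain (b) from (a) by taking
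$h=\theta_j\sqrt U$.

Assume (b), and let $X=-\nabla\log U$. Then $\int Uq(X)=-\int U\Delta\log U$, and
$q(X)$ is bounded. By (b) and \eqref{berezin} we get
$\int V(q(X)-1)\ge-C\int|\Delta V|$. Consider the set of pairs $(X,u)$ for which
$X$, $\Div X$ and $u$ are bounded by a fixed large constant. It is convex and
weak-star compact. The functional
\[
\int V(q(X)-1)+\int u\,\Delta V
\]
is affine in $V$, and it is concave and upper semicontinuous in $(X,u)$. For each
$V\in\mathcal V$ it is nonnegative at some pair, namely the above $X$ and
$u=C\operatorname{sgn}\Delta V$. By the minimax theorem \cite{Fan} a single pair
works for all $V$, that is, $\Delta u\ge1-q(X)$. Lemma~\ref{obstacle} allows us
to choose $u$ with bounded Laplacian, and we have (c).

Multiplying (c) by $h^2$ and using \eqref{square} we get (a). Finally, the field
$Y=\nabla u+2X$ is bounded and $\Div Y\ge1$. Hence
$\int h^2\le-2\int hY\cdot\nabla h$, and $\lambda_0(S)>0$.
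\end{proof}

A homogeneous Denjoy domain \cite{Ca83} is a domain $\C\setminus E$, where
$E\subsetneq\R$ is closed and nonempty and $E\cap(x-t,x+t)$ has length at least
$ct$ for all $x\in E$ and $t>0$.

\begin{proposition}\label{examples}
Suppose that there are a closed set $\Sigma\subset S$ with
$\lambda_0(S\setminus\Sigma)\ge1/4$ and a bounded subharmonic function $b$ with
$\Delta b\ge1$ on $\{d(\cdot,\Sigma)<1\}$. Then $S$ is a Hardy surface. This
applies to finite surfaces and to homogeneous Denjoy domains. Unbranched
coverings of Hardy surfaces are Hardy surfaces.
\end{proposition}
\begin{proof}
Take a Lipschitz function $\gamma$ equal to $0$ near $\Sigma$ and to $\pi/2$
where $d(\cdot,\Sigma)\ge1$. As
$|\nabla(h\sin\gamma)|^2\le|\nabla h|^2+h^2|\nabla\gamma|^2$, we have
\[
\int h^2\le4\int|\nabla h|^2+C\int_{d(\cdot,\Sigma)<1}h^2
\le4\int|\nabla h|^2+C\int b\,\Delta(h^2).
\]

For the disk take $\Sigma=\emptyset$. Any other finite surface is the union of a
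compact core $\Sigma$ and of funnels with metric $dt^2+\cosh^2t\,ds^2$, $t>0$.
There $q(\tanh t\,\nabla t)=2-\tanh^2t\ge1$, so
$\lambda_0(S\setminus\Sigma)\ge1/4$ by \eqref{square}. For $-b$ we take the Green
potential of the indicator function of $\{d(\cdot,\Sigma)<1\}$.

For a homogeneous Denjoy domain, $E\cup\{\infty\}$ is uniformly perfect, so the
injectivity radius is bounded below \cite{Po}. Let $\Sigma=\R\setminus E$, which
is a union of complete geodesics. The two half-planes lift isometrically to $\D$,
so $\lambda_0(S\setminus\Sigma)\ge1/4$. The function
$v(z)=\int_E|\operatorname{Im}z|\,|z-t|^{-2}\,dt$ is bounded and subharmonic on
$S$. Its Laplacian is carried by $\Sigma$, with linear density
$2\int_E(t-x)^{-2}dt\gtrsim1/\inf_{t\in E}|t-x|$. It thus dominates a multiple of
hyperbolic length on $\Sigma$, and we take for $b$ a large multiple of $Tv$.

The last assertion holds because condition (c) lifts to coverings.
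\end{proof}

\subsection{The inhomogeneous Cauchy--Riemann equation}
For $\Delta\psi\simeq1$ the next theorem reduces to the estimates of \cite{OC02}
in the disk and of \cite{OC} on finite surfaces. The idea of obtaining uniform
estimates for $\dbar$ from Kato's inequality is due to Berndtsson \cite{Be}. The
field $X$ plays the role of the twist of Donnelly and Fefferman \cite{DF}.

\begin{theorem}\label{dbar}
Let $S$ be a Hardy surface and $|\Delta\psi|\le B$. For every measurable
$(0,1)$-form $\omega$ with $\langle\omega\rangle\le(\Delta\psi)_+e^\psi$ there is
a continuous function $v$ such that
\[
|v|\le Ce^\psi,\qquad\langle\dbar v-\omega\rangle\le C(\Delta\psi)_-e^\psi .
\]
The constant depends only on $S$ and $B$. In particular $\dbar v=\omega$ if
$\psi$ is subharmonic.
\end{theorem}
\begin{proof}
Take $u$ and $X$ from Proposition~\ref{riccati}(c), and put $\psi_1=\psi+u$ and
$Lg=\partial g+2g\,\partial\psi_1$. Let $\alpha=a\,dz$ be a smooth $(1,0)$-form
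with compact support, and let $g=\rho^{-2}a_{\bar z}$, so that
$\dbar\alpha=2ig\,dA$. We claim that
\begin{equation}\label{apriori}
\int\langle\alpha\rangle e^{\psi_1}\Delta\psi
\le4\int\bigl(|X||g|+\langle Lg\rangle\bigr)e^{\psi_1}.
\end{equation}
In a chart, put $\theta=\psi_1-\log\rho$ and
$n=\langle\alpha\rangle e^{\psi_1}=|a|e^\theta$, and write $b'=b_z+2\theta_zb$
for any function $b$. With $p_1=e^{2\theta}\bar a\,a'$ and
$p_2=e^{2\theta}a\,\overline{a_{\bar z}}$ we have, almost everywhere,
\[
(n^2)_z=p_1+p_2,\qquad
(n^2)_{z\bar z}=e^{2\theta}\bigl(|a'|^2+|a_{\bar z}|^2
+2\Re(\bar a\,(a_{\bar z})')\bigr)+2\theta_{z\bar z}n^2 .
\]
Let $N=\sqrt{n^2+\eps^2}$. Since $|p_1|\le Ne^\theta|a'|$ and
$|p_2|\le Ne^\theta|a_{\bar z}|$, the parallelogram law gives
\[
N_{z\bar z}=\frac{(n^2)_{z\bar z}}{2N}-\frac{|p_1+p_2|^2}{4N^3}
\ge\frac{|p_1-p_2|^2}{4N^3}+\theta_{z\bar z}\frac{n^2}N
-e^\theta|(a_{\bar z})'| .
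\]
Now $(p_1-p_2)/(2N)=N_z-p_2/N$ and $(a_{\bar z})'\,dz=\rho^2Lg$. Multiplying by
$4\rho^{-2}$, we get
\[
\Delta N\ge\frac{|\nabla N-Y|^2}N+\frac{n^2}N(\Delta\psi_1-1)
-4\langle Lg\rangle e^{\psi_1}
\]
for some vector $Y$ with $|Y|\le2|g|e^{\psi_1}$. The first term on the right is
at least $-2X\cdot(\nabla N-Y)-|X|^2N$. Therefore, on all of $S$,
\[
\Delta N+2X\cdot\nabla N+|X|^2N\ge\frac{n^2}N(\Delta\psi_1-1)
-4\bigl(|X||g|+\langle Lg\rangle\bigr)e^{\psi_1}.
\]
The function $N-\eps$ is in $W^{2,p}$ and has compact support. We integrate over
a relatively compact neighborhood of the support and let $\eps\to0$. The left
side tends to $-\int nq(X)$. As $\Delta\psi_1-1+q(X)\ge\Delta\psi$, we obtain
\eqref{apriori}.

It follows that
\[
\Bigl|\int\omega\wedge\alpha\Bigr|\le
C\int\bigl(|g|+\langle Lg\rangle+(\Delta\psi)_-\langle\alpha\rangle\bigr)e^\psi .
\]
By the Hahn--Banach theorem there are a function $v_0$ and $(0,1)$-forms
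$\omega_0,\omega_1$, with $|v_0|+\langle\omega_0\rangle\le Ce^\psi$ and
$\langle\omega_1\rangle\le C(\Delta\psi)_-e^\psi$, such that for all $\alpha$
\[
\int(\omega+\omega_1)\wedge\alpha=\ell(g),\qquad\text{where}\quad
\ell(g)=\int v_0g+\int\omega_0\wedge Lg .
\]
This says that the distribution $v=\frac i2\ell$ satisfies
$\dbar v=\omega+\omega_1$.

To estimate $v$ at a point $x$, use Lemma~\ref{local} to write
$\psi_1=\Re H+\beta$ on $D(x,5r_0)$, with $H$ holomorphic and $\beta$ bounded in
$C^1$. Then $L(e^{-H}\varphi)=e^{-H}(\partial\varphi+2\varphi\,\partial\beta)$,
so $ve^{-H}$ acts on test functions $\varphi$ in this disk with the bound
$C\|\varphi\|_{C^1}$. Also $\langle\dbar(ve^{-H})\rangle\le C$. Hence $ve^{-H}$
is the sum of a uniformly bounded continuous Cauchy transform and a holomorphic
function. The value of the latter at $x$ is obtained by testing against a fixed
radial function, so it is bounded too. Thus $v$ is continuous and
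$|v(x)|\le Ce^{\psi(x)}$.
\end{proof}

\section{The main results}\label{results}

In this section $S$ is a Hardy surface, so Lemma~\ref{green} applies. The
following proposition is used for both parts of Theorem~\ref{main}. The
modification of the weight in its proof comes from \cite{BO}.

\begin{proposition}\label{extension}
Let $\Lambda$ be $r$-separated, $|\Delta\psi|\le B$ and
$\tau=\Delta\psi-n_\Lambda$. Let $|v_\lambda|\le e^{\psi(\lambda)}$, and assume
that $\tau\ge c\,e_\lambda$ on $D(\lambda,r)$ whenever $v_\lambda\ne0$, where
$c>0$. Then there is a continuous function $f$ with
\[
f(\lambda)=v_\lambda\quad(\lambda\in\Lambda),\qquad|f|\le Ce^\psi,\qquad
\langle\dbar f\rangle\le C\tau_-e^\psi,
\]
where $C$ depends only on $S$, $B$, $r$ and $c$.
\end{proposition}
\begin{proof}
Let $f_0=\sum v_\lambda\theta_\lambda e^{H_\lambda}$, where $H_\lambda$ is given
by Lemma~\ref{local} and $\theta_\lambda$ is a cutoff supported in $D(\lambda,r)$
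and equal to $1$ on $D(\lambda,r/2)$. Let $P$ be holomorphic with simple zeros
exactly at $\Lambda$, and put $\psi'=\psi-\log|P|-k_\Lambda$. Then
$\Delta\psi'=\tau$ and $|P|e^{\psi'}\le e^\psi$. The form $\omega=\dbar f_0/P$ is
supported in annuli where $k_\Lambda$ is bounded and $\tau\gtrsim1$, so
$\langle\omega\rangle\lesssim\tau_+e^{\psi'}$. Apply Theorem~\ref{dbar} to
$\psi'$ and a multiple of $\omega$, and take $f=f_0-Pv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(A)}]
Let $\Lambda$ be separated with $D^+_\phi(\Lambda)<1$. Then
$(1+c)n_\Lambda\prec\Delta\phi$ for some $c>0$. By Lemma~\ref{obstacle} there is
$\psi$ with bounded Laplacian such that $\psi-\phi$ is bounded and
$\Delta\psi\ge(1+c)n_\Lambda$. Proposition~\ref{extension} gives holomorphic
interpolating functions, because $\tau_-=0$.

Conversely, let $\Lambda$ be interpolating. By the open mapping theorem, data of
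norm one can be interpolated with norm at most some $M$. By Lemma~\ref{local}(i),
$\Lambda$ is separated. Fix a nonempty finite set $\Lambda_0\subset\Lambda$. We
use the averaging device of Varopoulos \cite{Vp}. For each choice of signs
$\epsilon=(\epsilon_\lambda)_{\lambda\in\Lambda_0}$ take $g_\epsilon$, of norm at
most $M$, equal to $\epsilon_\lambda e^{\phi(\lambda)}$ on $\Lambda_0$ and to $0$
on the rest of $\Lambda$. Let $f_\lambda$ be the average of
$\epsilon_\lambda g_\epsilon$ over all $\epsilon$. Then
$f_\lambda(\lambda)=e^{\phi(\lambda)}$, $f_\lambda$ vanishes on
$\Lambda\setminus\{\lambda\}$, and Bessel's inequality gives
\[
\sum_{\lambda\in\Lambda_0}|f_\lambda|^2\le M^2e^{2\phi}.
\]
No constant below depends on $\Lambda_0$. By Lemma~\ref{local}(i) we can fix $r$
so small that $|f_\lambda|e^{-\phi}\ge1/2$ on $D(\lambda,r)$. The same lemma
gives $\sum_{\lambda\ne\mu}|f_\lambda|^2e^{-2\phi}\lesssim d(\cdot,\mu)^2$ for
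every $\mu\in\Lambda$. Define
\[
t_\lambda=\log|f_\lambda|-\phi+k_\Lambda-k_\lambda-2Ge_\lambda,\qquad
t=\frac12\log\sum_{\lambda\in\Lambda_0}e^{2t_\lambda}.
\]
These estimates and Lemma~\ref{green} show that $t\le C_0$ on $S$ and
$t\ge t_\lambda\ge-C_0$ on $D(\lambda,r)$, for some $C_0$. Moreover
\[
\Delta(\phi+t_\lambda)\ge n_\Lambda+e_\lambda .
\]
In particular $\phi+t$ is subharmonic.

Locally each $e^{2t_\mu}$ has the form $|h|^2e^\beta$, with $h$ holomorphic and
$\Delta\beta$ bounded. Hence $t\in W^{2,p}_{\rm loc}(D(\lambda,r))$ for
$\lambda\in\Lambda_0$. With $p_\mu=e^{2t_\mu-2t}$ we have, almost everywhere in
this disk,
\[
\Delta(\phi+t)=\sum_{\mu\in\Lambda_0}p_\mu
\bigl(\Delta(\phi+t_\mu)+2|\nabla t_\mu-\nabla t|^2\bigr)
\ge(1+p_\lambda)e_\lambda\ge(1+c)e_\lambda,
\]
where $c=e^{-4C_0}$. Let $u=\max(t,-C_0-1)$. Then $u$ is bounded, $\phi+u$ is
subharmonic, and $u=t$ on those disks. Thus
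$\Delta(\phi+u)\ge(1+c)n_{\Lambda_0}$. Given $\Omega\Subset S$, we choose
$\Lambda_0$ to contain all the $\lambda$ whose disks meet $\Omega$, and we get
$G_\Omega((1+c)n_\Lambda-\Delta\phi)\le2C_0+1$. So
$D^+_\phi(\Lambda)\le1/(1+c)$.
\end{proof}

The necessity in (B) rests on the next lemma.

\begin{lemma}\label{key}
Let $\Lambda$ be a $3r$-separated sampling sequence, let $n_\Lambda$ be defined
with radius $r$, and put $B=\sup\Delta\phi+\sup n_\Lambda$. There are
$\eps\in(0,1/2)$ and $N_0$ such that $\sup w\le N_0$ for every bounded function
$w\ge0$ that satisfies
\[
|\Delta w|\le B,\qquad\Delta(\phi+w)\ge0,\qquad
\Delta(\phi+w)\ge(1-\eps)n_\Lambda\ \text{ on }\{w>0\}.
\]
\end{lemma}
\begin{proof}
Let $N=\sup w$ be large. The constants in this proof do not depend on $\eps$ or
$N$. Put $\Lambda'=\{\lambda\in\Lambda:w(\lambda)\ge N/2\}$. By
Lemma~\ref{local}(ii), $w>0$ on $D(\lambda,r)$ for $\lambda\in\Lambda'$. Within
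distance $4r$ of a point where $w>N-1$ there is a point $x$ with
$d(x,\Lambda)\ge2r$. By the same lemma applied to $N-w$, we have $N-w(x)\le C$.
The function $\psi=\phi+w-N-2Ge_x$ satisfies
\[
\psi\le\phi,\qquad\psi(x)\ge\phi(x)-C,\qquad
\psi\le\phi-N/2\ \text{ on }\Lambda\setminus\Lambda',
\]
and $\Delta\psi\ge(1-\eps)n_{\Lambda'}+2e_x$. We apply
Proposition~\ref{extension} to $\Lambda'\cup\{x\}$, for which
$\tau\ge e_x-\eps n_{\Lambda'}$. It gives $f_1$ with $f_1(x)=e^{\psi(x)}$,
$f_1=0$ on $\Lambda'$, $|f_1|\le Ce^\psi$ and
\[
\langle\dbar f_1\rangle\le C\eps n_{\Lambda'}e^\psi\le2C\eps(\Delta\psi)e^\psi .
\]
Since $\psi$ is subharmonic, Theorem~\ref{dbar} gives $v$ with
$\dbar v=\dbar f_1$ and $|v|\le C\eps e^\psi$. Then $f=f_1-v$ is in $A_\phi(S)$,
and
\[
\|f\|\ge(1-C\eps)e^{-C},\qquad\sup_\Lambda|f|e^{-\phi}\le C(\eps+e^{-N/2}).
\]
This contradicts the sampling inequality if $\eps$ is small and $N$ is large.
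\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(B)}]
Let $\Lambda$ be separated and unavoidable, with $D^-_\phi(\Lambda)>1$. By
Lemma~\ref{obstacle} there are $b\in(0,1)$ and a bounded continuous $u$ with
$\Delta u\ge\Delta\phi-bn_\Lambda$. Suppose that $\|f\|=1$ and
$|f|e^{-\phi}\le\eta$ on $\Lambda$, where $\eta<r/2$. By Lemma~\ref{local}(i),
$|f|e^{-\phi}\le C\eta$ on the disks $D(\lambda,2\eta)$. The function
\[
s=\log|f|-\phi+u+bk_\Lambda
\]
is subharmonic off $\Lambda$ and bounded above off the disks $D(\lambda,\eta)$.
On the annuli $\eta\le d(\cdot,\lambda)<2\eta$ it is at most
$m=(1-b)\log\eta+C$. So $(s-m)_+$, redefined as $0$ on the disks
$D(\lambda,\eta)$, is bounded and subharmonic on $S$. It vanishes because
$\Lambda$ is unavoidable. Hence $1=\|f\|\le C\eta^{1-b}$, which is false for
small $\eta$. Thus $\Lambda$ is sampling, and so is any set that contains it.

Conversely, let $E$ be sampling. By Lemma~\ref{local}(i), a maximal subset
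$\Lambda\subset E$ with mutual distances at least $\delta$ is still sampling if
$\delta$ is small. Choose $r$ so that $\Lambda$ is $3r$-separated, and take
$\eps$ and $N_0$ from Lemma~\ref{key}. Let $S_j$ be a smooth exhaustion of $S$.
Put $g=\Delta\phi-(1-\eps)n_\Lambda$, and let $g_j$ be equal to $g$ on $S_j$ and
to $\min(g,0)$ elsewhere. As $(g_j)_+$ has compact support, $g_j\prec0$ by
Lemma~\ref{green}. Lemma~\ref{obstacle} gives a solution $w$ of \eqref{obst} for
$g_j$, with $\sup w=\sup_{\Omega,z}G_\Omega g_j(z)$. Since $g_j\le g$ and
$(g_j)_+\le\Delta\phi$, it satisfies the hypotheses of Lemma~\ref{key}. Therefore
$G_\Omega g\le N_0$ for all $\Omega\subset S_j$ and all $j$, and
$D^-_\phi(\Lambda)\ge1/(1-\eps)$.

Suppose finally that $\Lambda$ is not unavoidable. Then there are $\eta>0$ and a
subharmonic $s\ge0$, with $\sup s=1$, that vanishes on the disks
$D(\lambda,\eta)$. Decrease $r$ so that $r<\eta$, and let $N>N_0$, where $N_0$
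corresponds to the new radius. Let $w_j$ solve \eqref{obst} on $S_j$, with
$f=-n_\Lambda$ and boundary value $N$. It is subharmonic, and it is harmonic off
the disks $\overline{D(\lambda,r)}$, on which $s=0$. By the maximum principle
$Ns\le w_j\le N$. A limit $w$ of the $w_j$ satisfies the hypotheses of
Lemma~\ref{key} and has $\sup w=N$, a contradiction.
\end{proof}

\section{The necessity of the conditions on the surface}\label{converse}

We now prove Theorem~\ref{sharp}.

\subsection{The injectivity radius}
If $\alpha$ is a holomorphic $1$-form without zeros, then
$\phi=-\log\langle\alpha\rangle$ has $\Delta\phi=1$. The set $S$ itself is
sampling, so (B) provides a separated sequence with $1\prec n_\Lambda$. The
function $2\log\cosh(d(z,\cdot)/2)$ has Laplacian equal to $1$ in the disk, and
hence at most $1$ on $S$. This gives $G_{D(z,R)}1(z)\ge2\log\cosh(R/2)$. So
$D(z,R)$ meets the support of $n_\Lambda$ for a fixed large $R$ and all $z$. Thus
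every point is at a bounded distance from a point where the injectivity radius is
at least $r$. The hyperbolic sine of the injectivity radius changes at most by a
factor $e^t$ over a distance $t$, so the injectivity radius is bounded below.

\subsection{An isoperimetric inequality}
From now on we assume that the injectivity radius is bounded below and that, for
every weight, the separated sequences with $D^+_\phi<1$ are interpolating. We
must prove \eqref{hardy}.

Let $B_0\ge1$ be an absolute bound for $|1+\Delta\log TV|$, $V\in\mathcal V$. Fix
$r\le r_0$ so small that the area $a_r$ of a disk of radius $r$ satisfies
$B_0a_r\le2\pi$, and put $B=B_0+2\pi/a_r$. We write $d_F=d(\cdot,F)$. A triple
$(F,\Lambda,\Psi)$ is \emph{admissible} if $F$ is closed, $\Lambda\subset F$ is
$r$-separated, and $\Psi$ is a continuous function on $\{d_F<4\}$ with
\[
0\le1+\Delta\Psi\le B,\qquad
1+\Delta\Psi\ge1\ \text{ on the disks }D(\lambda,r).
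\]

\begin{lemma}\label{glue}
For each admissible triple there are a weight $\phi$ with $D^+_\phi(\Lambda)<1$
and a meromorphic $1$-form $\alpha$ on $S$ such that
$\langle\alpha\rangle e^\phi=e^{\Psi+k_\Lambda}$ on $\{d_F<5/2\}$.
\end{lemma}
\begin{proof}
Using a cutoff, we extend $\Psi$ from a neighborhood of $\{d_F\le3\}$ to $S$,
with $\sigma=1+\Delta\Psi$ locally bounded. Split $\{d_F>3\}$ into Borel sets
$Q_j\subset D(x_j,r)$, where the points $x_j\in\{d_F>3\}$ have mutual distances
at least $r$. We claim that there are functions $v_j$ and $\sigma_j$ and finite
divisors $Z_j$, all supported in $\overline{D(x_j,3r)}$, with
\[
\sigma\one_{Q_j}+\Delta v_j=\sigma_j+2\pi Z_j,\qquad0\le\sigma_j\le C,
\]
where $C$ does not depend on $j$.

We work in the coordinate of the covering disk centered at $x_j$. Choose
$c\in[1,2)$ so that $m=\sigma\one_{Q_j}-ce_{x_j}$ has integral $2\pi l$ with $l$
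an integer. Let $p$ be the logarithmic potential in $\C$ with $\Delta p=m$.
Outside $\overline{D(x_j,r)}$ we have $p=\log|z^le^H|$, where $H$ is holomorphic
there and at infinity. Let $R$ be $z^l$ times a long partial sum of the expansion
of $e^H$ in powers of $1/z$. The zeros and poles of $R$ in $\C$ lie in
$D(x_j,2r)$, and $\log|R|-p$ is as small as we wish in $C^2$ outside this disk.
Let $\zeta$ be a cutoff equal to $1$ on $D(x_j,2r)$ and supported in $D(x_j,3r)$.
Let $e'$ and $k'$ be the analogues of $e_{x_j}$ and $k_{x_j}$ for the radius
$3r$. Then
\[
v_j=\zeta(\log|R|-p)+c(k'-k_{x_j})
\]
proves the claim. Here $Z_j$ is the divisor of $R$, and $\sigma_j$ is $ce'$ plus
an arbitrarily small function supported in $D(x_j,3r)$.

The function $\Psi'=\Psi+\sum v_j$ equals $\Psi$ on $\{d_F<5/2\}$, and
$1+\Delta\Psi'=\sigma'+2\pi Z$. Here $Z=\sum Z_j$ is a divisor, and $\sigma'$ is
bounded, nonnegative, and at least $1$ on the disks $D(\lambda,r)$. Take $\alpha$
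with divisor $Z-\sum_\Lambda\delta_\lambda$ and put
$\phi=\Psi'+k_\Lambda-\log\langle\alpha\rangle$. Then
$\Delta\phi=\sigma'+n_\Lambda\ge(1+a_r/2\pi)n_\Lambda$.
\end{proof}

\begin{lemma}\label{iso}
There are a relatively compact open set $K$ and a constant $M$ such that
\begin{equation}\label{isop}
\sum_{\lambda\in\Lambda}e^{\Psi(\lambda)}\le M\int_{0<d_F<2}e^\Psi
\end{equation}
for every admissible triple with $F$ compact and disjoint from $K$.
\end{lemma}
\begin{proof}
Otherwise there are admissible triples $(F_j,\Lambda_j,\Psi_j)$ that violate
\eqref{isop} with $M=j$, where the compact sets $F_j$ have mutual distances
greater than $8$. Their union is an admissible triple $(F,\Lambda,\Psi)$, to
which we apply Lemma~\ref{glue}. In $\{d_F<5/2\}$ the poles of $\alpha$ are the
points of $\Lambda$. They are simple, and
$|\operatorname{Res}_\lambda\alpha|e^{\phi(\lambda)}\simeq e^{\Psi(\lambda)}$. By
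our assumption there is $f\in A_\phi(S)$ with $|f(\lambda)|=e^{\phi(\lambda)}$
and $f(\lambda)\operatorname{Res}_\lambda\alpha>0$ for all $\lambda$. With
$\theta_j=\min(1,(2-d_{F_j})_+)$, the residue theorem gives
\[
\sum_{\Lambda_j}e^{\Psi(\lambda)}\lesssim
\Bigl|\int d\theta_j\wedge f\alpha\Bigr|\lesssim
\|f\|\int_{1<d_{F_j}<2}e^\Psi ,
\]
uniformly in $j$. This is a contradiction.
\end{proof}

We deduce first that $\lambda_0(S)>0$. Let $F$ be compact and nonempty. Apply
\eqref{isop} to $F\setminus K$, with $\Psi=0$ and with a maximal $r$-separated
subset. We get $|F|\lesssim|\{0<d_F<2\}|+|K|$. The term $|K|$ can be dropped,
since $S$ is not compact and so $\{0<d_F<2\}$ contains a disk of radius $1$. Let
$\mathcal N$ be a maximal $r$-separated subset of $S$. Taking for $F$ finite
unions of disks $\overline{D(x,2r)}$, $x\in\mathcal N$, we obtain
\[
\#\mathcal N_0\lesssim
\#\{x\in\mathcal N\setminus\mathcal N_0:\ d(x,\mathcal N_0)<3\}
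\]
for every finite $\mathcal N_0\subset\mathcal N$. By a theorem of Kanai
\cite{Ka}, a complete manifold with bounded curvature and injectivity radius
bounded below has a positive Cheeger constant if one of its nets satisfies such
an inequality. Cheeger's inequality now gives $\lambda_0(S)>0$, and
Lemma~\ref{green} is at our disposal.

\subsection{The proof of the Hardy inequality}
Fix $V\in\mathcal V$ and put $U=TV$ and $\sigma=1+\Delta\log U$. No constant
below depends on $V$. By Proposition~\ref{riccati} it is enough to prove that
$\int U\sigma\lesssim\int|\Delta V|$. We have
$\int_KV=-\int\Delta V\cdot G\one_K$, and $G\one_K$ is bounded. So
$\int_KU\lesssim\int|\Delta V|$ by \eqref{berezin}, and the next two lemmas
complete the proof of Theorem~\ref{sharp}.

\begin{lemma}
$\int U\sigma_-\lesssim\int|\Delta V|$.
\end{lemma}
\begin{proof}
This is an integrated form of the Cheng--Yau gradient estimate. Let
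$y=|\nabla U|/U$ and $W=T|\Delta V|$. By \eqref{berezin}, $y$ is bounded,
$|\nabla^2U|\lesssim U$, $|\Delta U|+|\nabla\Delta U|\lesssim W$, and
$\int W=\int|\Delta V|$. Where $\nabla U\ne0$, differentiating
$\log(|U_z|/\rho)$ gives
\[
\Delta\log|\nabla U|=-1+\Div\Bigl(\frac{\Delta U\,\nabla U}{|\nabla U|^2}\Bigr).
\]
Also $\Delta\log U=\Delta U/U-y^2$. Hence $\Delta\log y\ge y^2-1-CW/U$ on
$\{y>1/2\}$. By Kato's inequality, $\Delta\log^+y\ge(y^2-1)_+-CW/U$ on $S$ in the
sense of distributions. Testing against $U$, we get
\[
\int U(y^2-1)_+\le\int\Delta U\,\log^+y+C\int W\lesssim\int|\Delta V|.
\]
It remains to note that $\sigma_-\le(y^2-1)_++|\Delta U|/U$.
\end{proof}

\begin{lemma}
$\int U\sigma_+\lesssim\int U\sigma_-+\int_KU$.
\end{lemma}
\begin{proof}
We replace a part of $\sigma_+$ by a random sequence and $\sigma_-$ by random
holes in $F$, and then use \eqref{isop}. Split $S$ into Borel sets
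$Q_j\subset D(x_j,r)$, where the points $x_j$ have mutual distances at least $r$.
Fix a compact set $L$, and let $J$ be the finite set of indices with
$d(x_j,L)<6$. It splits into a bounded number of classes, in each of which the
$x_j$ have mutual distances at least $4r$. One of the classes, $J_0$, satisfies
\begin{equation}\label{class}
\int_LU\sigma_+\lesssim\sum_{j\in J_0}\int_{Q_j}U\sigma_+ .
\end{equation}

We make the following choices independently. For $j\in J_0$, with probability
$\frac1{2\pi}\int_{Q_j}\sigma_+\le1$, we pick a point $x\in Q_j$ with law
proportional to $\sigma_+dA$ and put $m_j^+=e_x$. Otherwise we put $m_j^+=0$.
These points form an $r$-separated set $\Lambda$. For $j\in J$ we do the same
with $\sigma_-$, and we obtain functions $m_j^-$ and a set $\Pi$. Define
\[
\xi_j^\pm=G(\sigma_\pm\one_{Q_j}-m_j^\pm),\qquad
\Psi=\log U+\sum_{j\in J_0}\xi_j^+-\sum_{j\in J}\xi_j^- .
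\]
For each $z$ we have
\[
\E\,\xi_j^\pm(z)=\frac1{2\pi}\int_{Q_j}\sigma_\pm(x)k_x(z)\,dA(x),\qquad
|\xi_j^\pm(z)|\le c_j(z):=C\int_{D(x_j,2r)}G(z,\cdot).
\]
Thus $\sum_j|\E\,\xi_j^\pm(z)|\le C$, and $\sum_jc_j(z)^2\le C$ by
Lemma~\ref{green}. Jensen's inequality and Hoeffding's bound
$\E e^{\xi-\E\xi}\le e^{c^2/2}$, valid when $|\xi|\le c$, give
\begin{equation}\label{mean}
\E\,e^{\Psi(z)}\simeq U(z)\qquad(z\in S).
\end{equation}
Since each $\xi^\pm_j$ is uniformly bounded, \eqref{mean} remains true if we
condition on the outcomes of one or two of the choices.

Put $Y_0=K\cup(S\setminus L)$, $Y=Y_0\cup\bigcup_{x\in\Pi}D(x,5)$ and
$F=S\setminus Y$. The set $\{d_F<4\}$ is contained in $\bigcup_JQ_j$ and does not
meet the supports of the $m_j^-$. On this set
\[
1+\Delta\Psi=n_\Lambda+\sigma_+\sum_{j\in J\setminus J_0}\one_{Q_j}.
\]
So $(F,\Lambda\cap F,\Psi)$ is admissible, and \eqref{isop} yields
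\[
\sum_{\lambda\in\Lambda}e^{\Psi(\lambda)}\le
\sum_{\lambda\in\Lambda\cap Y}e^{\Psi(\lambda)}+M\int_Ye^\Psi .
\]
We take expectations. In each term we condition on the points of $\Lambda$ and
$\Pi$ that appear in it, and we use \eqref{mean}. The left side is comparable to
the right side of \eqref{class}. Since $\sigma_+$ and $\nabla\log U$ are bounded,
the right side is at most a constant times
\[
\int_{Y_0}U+\int\sigma_-(x)\Bigl(\int_{D(x,5)}U\Bigr)dA(x)
\lesssim\int_KU+\int_{S\setminus L}U+\int U\sigma_- .
\]
The constants do not depend on $L$, and $U$ is integrable. Letting $L$ exhaust
$S$, we obtain the lemma.
\end{proof}

\end{document}
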